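# Ridge and double hump from peripheral tubes: exact results for two-particle correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In hydrodynamic simulations, a dense tube near the surface of the fireball produces a ridge and a double hump in the two-particle correlation. Here we derive this structure for the late-time transverse-energy flow, without linearization, from the finite signal speed and momentum conservation. Any number of statistically independent peripheral tubes, interacting nonlinearly, is shown to give exactly the correlation of a single effective tube. The flow harmonics then obey a sum rule with no free parameter. For a thin, weak tube, the position and relative height of the humps are obtained in closed form.

## 1. Introduction

The initial conditions (IC) of a high-energy nuclear collision vary from event to event and contain narrow, dense regions extended in rapidity. Hydrodynamic expansion turns these *tubes* into long-range azimuthal correlations [1].

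Hama, Andrade, Grassi and Qian [2] traced the effect to tubes near the surface. In their numerical *one-tube model*, such a tube splits the radial flow into two streams. The result is a nearside ridge and two humps at $\Delta\phi\sim\pm2$. They checked numerically that the pattern is robust, and argued that only this pattern survives when events with many tubes are averaged.

In this paper we prove exact versions of both statements and obtain a new constraint on the flow harmonics. We first show that a peripheral fluctuation disturbs less than half of the azimuthal circle, and then derive the consequences for the correlations. The observable is the transverse-energy flow after complete expansion. Thermal smearing at a finite freeze-out temperature is not included.

## 2. Consequences of a fluctuation near the surface

Consider a boost-invariant ideal fluid with $p=T^4$, $e=3p$ and $c_s=1/\sqrt3$. Following Gubser and Yarom [3], but using conformal time, put $\tau\pm r=R\tan\frac{\sigma\pm\theta}{2}$. Then

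$$ds^2=\Omega^2\left[-d\sigma^2+d\theta^2+\sin^2\theta\,d\phi^2+\sin^2\sigma\,d\eta^2\right],\qquad \Omega=\frac{R}{\cos\sigma+\cos\theta}.\tag{1}$$

The transverse plane becomes a unit sphere, and the physical region is $0<\sigma<\pi-\theta$. By Weyl invariance, we may solve the equations in the bracketed metric, with $\tilde T=\Omega T$.

Gubser flow is at rest in this frame, with $\tilde T\propto\sin^{-1/3}\sigma$. Its initial entropy profile is proportional to $(1+r^2/R^2)^{-2}$. For a general event, $\mathbf v$ and $\gamma$ denote the velocity and Lorentz factor in this frame.

The observable is

$$f(\phi)\equiv\frac{dE_T}{d\eta\,d\phi}=\lim_{\tau\to\infty}\tau\!\int T^{\tau r}\,r\,dr=\frac{4}{3R}\int_0^\pi\! d\sigma\,\sin^4\!\sigma\,\left[\tilde e\,\gamma^2(1+v_\theta)^2\right]_{\theta=\pi-\sigma}.\tag{2}$$

The last form follows from $e=\tilde e/\Omega^4$ and the large-$\Omega$ relations

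$$\tau r\simeq\Omega^2\sin^2\sigma,\qquad |dr|\simeq \frac{R\,d\sigma}{\sin^2\sigma},\qquad u^\tau\simeq u^r\simeq\gamma(1+v_\theta)\frac{\Omega\sin^2\sigma}{R}.$$

We consider flows for which this limit exists. Away from $\sigma=0,\pi$, we take $\tilde T$, $1/\tilde T$ and $\gamma$ to be bounded.

Now compare two events with the following properties.

- At $\tau=\tau_0>0$ they differ only in a bounded region, called the *cell*.
- They have the same total transverse momentum. This is automatic if a tube changes $T^{\tau\tau}$ but not $T^{\tau i}$.
- One flow is Lipschitz. The other may contain shocks, provided that it obeys the second law.
- Both have $|\mathbf v|\le v_{\max}<1$.

Define

$$w=\frac{c_s+v_{\max}}{1+c_sv_{\max}}.\tag{3}$$

We call the cell *peripheral* if its points have $\pi-\theta\le\alpha<(1-w)\pi$, and its azimuthal extent $\omega$ satisfies $W\equiv\omega+2\phi_*(\alpha)\le\pi$. The angle $\phi_*<\pi/2$ is given in Eq. (7) below.

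**Result 1.** *For a peripheral cell, the difference $h(\phi)$ between the two distributions satisfies*

$$h=0\ \text{ outside an arc of length }W\le\pi,\qquad \int h(\phi)\,e^{i\phi}\,d\phi=0.\tag{4}$$

*The arc depends only on the cell and on $w$.*

The derivation has three steps.

*Signal speed.* We use the relative-entropy method of Dafermos and DiPerna [4], in a covariant form close to the information current of [5]. Tildes are omitted in this step. Put $\beta^\mu=u^\mu/T$ and $\chi^\mu=p\beta^\mu$. Then $T^{\mu\nu}=\partial\chi^\mu/\partial\beta_\nu$, and the entropy current is $s^\mu=\chi^\mu-T^{\mu\nu}\beta_\nu$.

Let bars denote the Lipschitz flow, and let $a=\bar\beta-\beta$. Taylor's formula gives

$$H^\mu\equiv\bar\chi^\mu-T^{\mu\nu}\bar\beta_\nu-s^\mu=\int_0^1(1-\lambda)\,Q^\mu\,d\lambda,\qquad Q^\mu=\frac{d^2}{d\lambda^2}\chi^\mu(\beta+\lambda a).$$

In the rest frame of $\beta+\lambda a$, whose temperature is $T_\lambda$,

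$$Q^0=4T_\lambda^5\left[3(a^0)^2+\mathbf a^2\right],\qquad \mathbf Q=-8T_\lambda^5\,a^0\,\mathbf a,$$

so $|\mathbf Q|\le c_sQ^0$. The vectors $\beta$ with velocity at most $v_{\max}$ form a convex cone. By addition of velocities, $|\mathbf H|\le wH^\sigma$. Also, $H^\sigma$ is bounded below by a positive multiple of $|a|^2$.

Energy-momentum conservation and the second law give

$$\nabla_\mu H^\mu\le(\bar T^{\mu\nu}-T^{\mu\nu})\nabla_\mu\bar\beta_\nu .$$

The term linear in $a$ on the right is $a_\nu\nabla_\mu\bar T^{\mu\nu}=0$. Hence $\nabla_\mu H^\mu\le\text{const}\cdot H^\sigma$ locally.

Integrate this inequality over a backward cone of speed $w$ whose base misses the cell. The flux through its side is outgoing, so Gronwall's inequality gives $a=0$ inside. The events can therefore differ only within a spherical distance $w\sigma$ of the cell.

If both flows are Lipschitz, one may instead use $Q^\mu$ evaluated at $\bar\beta$, which is the usual energy current of a symmetric hyperbolic system. Then only the velocity of the barred flow enters Eq. (3). In particular, $w=c_s$ for any shock-free tube on Gubser flow, whatever its height.

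*Angular reach.* Take a source point at $\theta=\pi-\alpha$, $\phi=0$, and a field point with $\xi=\pi-\theta$. Since $\sigma<\xi$, the field point can be disturbed only if its distance $d$ from the source is less than $w\xi$. This excludes the axis $\xi=\pi$, because $\pi-\alpha>w\pi$. Elsewhere the cosine rule gives

$$\cos\phi\ge F(\xi)\equiv\frac{\cos w\xi-\cos\alpha\cos\xi}{\sin\alpha\sin\xi}.\tag{5}$$

Differentiating,

$$F'=\frac{\cos\alpha-G(\xi)}{\sin\alpha\,\sin^2\xi},\qquad G=\cos\xi\cos w\xi+w\sin\xi\sin w\xi.\tag{6}$$

We have $G'=-(1-w^2)\sin\xi\cos w\xi$. Thus $G$ falls from 1 until $\xi=\pi/2w$, and then rises to $G(\pi)=-\cos w\pi<\cos\alpha$. So $F$ has a single critical point, a nondegenerate minimum at some $\xi_*<\pi/2w$.

The minimum value is $U(\xi_*)/\sin\alpha$, where $U=\sin\xi\cos w\xi-w\cos\xi\sin w\xi$. This value is positive. For $\xi\le\pi/2$ this follows from $U(0)=0$ and $U'=(1-w^2)\cos\xi\cos w\xi$. For $\pi/2<\xi<\pi/2w$, both terms of $U$ are positive.

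Using $1-G^2-U^2=(1-w^2)\sin^2w\xi$, we conclude that $|\phi|\le\phi_*<\pi/2$ at all times, where

$$\sin\phi_*=\frac{\sqrt{1-w^2}\,\sin w\xi_*}{\sin\alpha},\qquad G(\xi_*)=\cos\alpha.\tag{7}$$

At the minimum, $\partial F/\partial\alpha$ has the sign of $\cos\xi\sin w\xi-w\sin\xi\cos w\xi$. This expression vanishes at $\xi=0$ and has derivative $-(1-w^2)\sin\xi\sin w\xi<0$. Hence $\phi_*$ increases with $\alpha$, and the whole cell disturbs an arc of length at most $W$.

*Momentum balance.* Boost invariance makes $\tau\int T^{\tau i}d^2x$ constant in time, so its difference between the two events stays zero. As $\tau\to\infty$, the azimuthal component of $u^\mu$ remains bounded in the disturbed region, while $u^r$ grows like $\tau$. The momentum is therefore carried radially, and its difference equals $\int h\,(\cos\phi,\sin\phi)\,d\phi$. This completes the proof of Eq. (4).

The peripheral region is large. For $w=c_s$ and $\tau_0\to0$ it is

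$$r>R\tan\frac{\pi}{2\sqrt3}\simeq1.28R,$$

which holds 38% of the entropy of Gubser flow. Throughout this region $\sin\phi_*\le\sqrt{2/3}\,/\sin(\pi/\sqrt3)<\sin1$. Thus $2\phi_*<2$, and any $\omega\le\pi-2$ is allowed.

## 3. Two-particle correlations from peripheral tubes

The double hump is usually described in terms of triangular flow [6]. Shuryak [7] related two-peak emission to the sound circle around a hot spot. Staig and Shuryak [8] computed it by summing linear modes on Gubser flow numerically, with viscosity and freeze-out. Events with several tubes have been simulated, and modelled by assuming that the contributions add [9].

More recently, energy correlators have been computed on perturbed Gubser flow [10] and expanded in powers of the initial fluctuation [11]. General constraints on them from positivity and conservation laws are given in [12]. The additional input here is the angular confinement in Eq. (4). The idea of combining causality with conservation laws goes back to Traschen's integral constraints in cosmology [13].

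For one tube on an isotropic background, the energy-weighted pair distribution in $t\equiv\Delta\phi$ is a constant plus

$$A(t)=\frac1{2\pi}\int h(\phi)\,h(\phi+t)\,d\phi=\sum_nA_ne^{int}.\tag{8}$$

For an ensemble with many tubes, $A$ denotes the connected correlation. It is obtained by replacing $h$ with $f-\langle f\rangle$ and averaging over events.

### 3.1 Origin of the double hump: one tube

**Result 2.** *Let $h\not\equiv0$ be square integrable and satisfy Eq. (4). Then $A$ has its absolute maximum at $t=0$. On each side it has a negative valley, followed by a positive hump at some $|t|<W$. It vanishes for $W\le|t|\le\pi$. If also $\int h\,d\phi\ge0$, then $h$ has two regions of excess separated by a region of depletion.*

Extend $h$ by zero from its arc to the real line. Since $W\le\pi$, its autocorrelation on the line agrees with Eq. (8) for $|t|\le\pi$. It is continuous and even, has its maximum at zero, and vanishes for $|t|\ge W$.

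Its Fourier transform $\hat A(k)=|\hat h(k)|^2/2\pi$ is smooth and non-negative for all real $k$, including non-integer values. Momentum balance gives $\hat A(1)=0$. This is a minimum, so $\hat A'(1)=0$ as well. We therefore have two constraints:

$$\int_0^WA(t)\cos t\,dt=0,\qquad\int_0^WA(t)\,t\sin t\,dt=0.\tag{9}$$

The second shows that $A$ is negative somewhere. Let $t_0=\inf\{t>0:A(t)<0\}$, so that $0<t_0<W$, and put

$$g(t)=t\sin t\,\cos t_0-t_0\sin t_0\,\cos t .$$

The function $(\cot t)/t$ decreases on $(0,\pi)$, since its derivative is $-(t+\sin t\cos t)/(t\sin t)^2$. Hence $g<0$ before $t_0$ and $g>0$ after it. Equation (9) gives $\int_0^WAg\,dt=0$, and so

$$\max_{t_0<t<W}A(t)\ \ge\ \frac{\int_0^{t_0}A\,|g|\,dt}{\int_{t_0}^Wg\,dt}\ >\ 0.\tag{10}$$

The maximum is interior because $A(t_0)=A(W)=0$. By the definition of $t_0$, negative values precede it. Thus the ridge forces the humps to exist, and it also sets a lower bound on their height.

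For the last statement, let $[m-q,m+q]$ be the smallest interval containing the positive part of $h$. Then $q\le\pi/2$. If $h$ were non-negative throughout this interval, we would have

$$0<\int h\,[\cos(\phi-m)-\cos q]\,d\phi=-\cos q\int h\,d\phi\le0 .$$

So $h$ is negative somewhere between two positive regions. These are the two streams found numerically in [2]. No property of the tube profile was used.

### 3.2 Many tubes

Let the IC depend on independent random variables $X_1,\dots,X_N$. Suppose that changing $X_j$ alters them only in a peripheral cell $j$, and leaves the total transverse momentum unchanged. For example, $X_j$ may list the number, positions, shapes and heights of the tubes centered in one small sector.

The cells may overlap, and their disturbances may interact nonlinearly. We take the flows to be Lipschitz with a common $v_{\max}$, and $\langle\int f^2d\phi\rangle$ to be finite. Result 1 then applies to any two events differing in one $X_j$. Let $W\le\pi$ be the length of the longest arc.

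**Result 3.** *The connected correlation of this ensemble is exactly the autocorrelation (8) of a single real function $h_{\rm eff}$ satisfying Eq. (4). Unless it vanishes identically, it has the ridge, valleys and humps of Result 2.*

We use the martingale decomposition familiar from the Efron–Stein inequality [14]:

$$f-\langle f\rangle=\sum_jD_j,\qquad D_j=\langle f\,|\,X_1,\dots,X_j\rangle-\langle f\,|\,X_1,\dots,X_{j-1}\rangle .$$

Let $f^{(j)}$ be the distribution obtained when $X_j$ is replaced by an independent copy. Then

$$D_j=\langle f-f^{(j)}\,|\,X_1,\dots,X_j\rangle .$$

Every difference $f-f^{(j)}$ satisfies Eq. (4) on the same arc, and hence so does $D_j$.

For $i<j$, the function $D_i$ is fixed by $X_1,\dots,X_{j-1}$, while $D_j$ has zero mean given these variables. Therefore $\langle D_i(\phi)D_j(\phi')\rangle=0$, and

$$A(t)=\sum_j\frac1{2\pi}\int\langle D_j(\phi)\,D_j(\phi+t)\rangle\,d\phi.\tag{11}$$

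The interference terms thus cancel exactly, with no assumption of additivity. The interactions between tubes are contained in the $D_j$.

Extended by zero to the line, $A$ is continuous and vanishes for $|t|\ge W$. It has $\hat A\ge0$ and $\hat A(1)=0$. The Boas–Kac–Krein theorem [15] states that a continuous function with non-negative Fourier transform, vanishing for $|t|\ge W$, is the autocorrelation of a square-integrable function supported in $[-W/2,W/2]$.

This root can be chosen real, since the zeros of $\hat A$ are symmetric under $k\to-\bar k$. Call it $h_{\rm eff}$. Then $\hat A(1)=0$ gives $\hat h_{\rm eff}(1)=0$, which proves the result.

### 3.3 A sum rule for the flow harmonics

Let $V_n=A_n/\langle f_0\rangle^2$, where $f_0$ is the azimuthal average of $f$. For an isotropic ensemble and $n\ge1$, $V_n$ is the mean square of the energy-weighted flow coefficient $v_n$. In a non-central ensemble, it is the variance of the flow vector about its mean.

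**Result 4.** *Under the conditions of Result 2 or Result 3,*

$$S\equiv\sum_{n\ge2}(-1)^n\frac{n^2}{n^2-1}\,V_n=\frac43V_2-\frac98V_3+\frac{16}{15}V_4-\dots=0.\tag{12}$$

The coefficients $A_n$ are non-negative and summable, and $A_{\pm1}=0$. For $n\neq\pm1$,

$$\int_{-\pi}^\pi t\sin t\,\cos nt\,dt=-\frac{2\pi(-1)^n}{n^2-1}.$$

The second constraint in Eq. (9) and the condition $A(\pi)=0$ therefore read

$$\frac{V_0}2=\sum_{n\ge2}\frac{(-1)^nV_n}{n^2-1},\qquad\frac{V_0}2=-\sum_{n\ge2}(-1)^nV_n.\tag{13}$$

Their difference is Eq. (12).

Since all $V_n\ge0$, the second relation in Eq. (13) and the sum rule give, respectively,

$$V_3+V_5+\dots\ \ge\ V_2+V_4+\dots,\qquad V_3+V_5+\dots\ \ge\ \frac{32}{27}\,V_2.\tag{14}$$

Peripheral tubes therefore cannot generate elliptic flow without generating more power in the odd harmonics.

Independent fluctuations of the interior can be included as one more variable $X_0$, placed first in the decomposition. Provided that the hypotheses on the flows still hold, only the term $j=0$ of Eq. (11) can contribute to $S$. Within this class of models, $S=0$ is thus a null test of the proposal [2] that the correlation comes from the surface alone.

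### 3.4 Position of the humps: a thin tube

Result 2 does not say where inside $(0,W)$ the humps lie. We now locate them for a thin tube on Gubser flow, to first order in its strength and for $\tau_0\to0$. Here $w=c_s$.

Write $\delta\tilde T/\tilde T=\sin^{1/3}\!\sigma\,\partial_\sigma\psi$ and $\mathbf v=-\sin^{1/3}\!\sigma\,\nabla\psi$. This solves the linearized Euler equation. Entropy conservation and Eq. (2) become

$$\partial_\sigma^2\psi+\tfrac13\cot\sigma\,\partial_\sigma\psi=c_s^2\nabla^2\psi,\qquad h\propto\int_0^\pi d\sigma\,\sin^3\!\sigma\,\left[4\partial_\sigma\psi-2\partial_\theta\psi\right]_{\theta=\pi-\sigma}.\tag{15}$$

For a point tube, $\psi\propto\sum_lL\,\psi_l(\sigma)P_l(\cos d)$, where $L=l+\frac12$ and $\psi_l\simeq\frac32\sigma^{2/3}$ at small $\sigma$. The function $y=\psi_l\sin^{1/6}\sigma$ obeys

$$y''+\left[c_s^2L^2-\frac1{18}+\frac{5}{36\sin^2\sigma}\right]y=0 .$$

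At large $L$ this gives $y\propto L^{-1/3}\sqrt\sigma\,J_{1/3}(c_sL\sigma)$. The standard Bessel and Legendre asymptotics are then

$$\psi_l\propto\frac{\cos(c_sL\sigma-5\pi/12)}{L^{5/6}\sin^{1/6}\sigma},\qquad P_l\simeq\sqrt{\frac{2}{\pi L\sin d}}\,\cos(Ld-\pi/4),$$

with corrections in powers of $1/L$.

The sum is singular only on the sound front $x\equiv c_s\sigma-d=0$. Its leading singularity there is that of $\sum_lL^{-1/3}\cos(Lx-\pi/6)$. This is a positive multiple of $K_{1/3}(x)$, where $K_\nu(x)=x_+^{\nu-1}/\Gamma(\nu)$ is the distribution with Fourier transform $(ik)^{-\nu}$.

The integral in Eq. (15) is singular in $\phi$ only where its path is tangent to the front. By Section 2, this happens at $\sigma=\xi_*$, $\phi=\pm\phi_*$. At these points $\partial_\theta d=-c_s$, and nearby

$$x\simeq\kappa(\phi_*-|\phi|)-\mu(\sigma-\xi_*)^2,\qquad\kappa,\mu>0 .$$

The bracket in Eq. (15) is then a positive multiple of $(4c_s-2c_s)K_{-2/3}(x)$. Integration over $\sigma$ raises the index by $\frac12$. Hence, with $B>0$, the leading singularity and its harmonics are

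$$h\simeq B\,K_{-1/6}(\phi_*-|\phi|),\qquad h_n=\frac B\pi\,n^{1/6}\cos\!\left(n\phi_*+\frac\pi{12}\right)+O(n^{-5/6}).\tag{16}$$

The response is therefore nonzero, and its two peaks reach the causal limit (7).

For a smooth round tube of radius $\epsilon\to0$, $h_n$ is multiplied by a real, rapidly decreasing form factor $b(n\epsilon)$. The sum (8) is then dominated by $n\sim1/\epsilon$, where

$$A_n\propto n^{1/3}\,b^2(n\epsilon)\left[1+\cos(2n\phi_*+\pi/6)\right].$$

Non-oscillating terms remain only at $t=0$ and $t=\pm2\phi_*$. At every other fixed angle $A(t)/A(0)\to0$, while

$$\frac{A(\pm2\phi_*)}{A(0)}\to\frac12\cos\frac\pi6=\frac{\sqrt3}4.\tag{17}$$

This ratio is independent of the profile of the tube and of its position in the peripheral region.

By Eq. (7), the hump angle $2\phi_*$ is 1.98 at $r\simeq1.28R$. It stays on the away side up to $r\simeq1.7R$, and tends to $2\arcsin c_s\simeq1.23$ for very distant tubes. The first value is close to the $\Delta\phi\sim2$ of [2], although that computation used a different background and a finite freeze-out temperature.

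### 3.5 Two tubes in $pp$ collisions

The condition $W\le\pi$ cannot be relaxed. Two equal narrow peaks at $\phi=\pm\pi/2$ balance momentum and fit into any arc longer than $\pi$. Their correlation has peaks only at $0$ and $\pi$.

This is the pattern proposed in [2] for two-tube $pp$ events. For two equal tubes, symmetry removes all odd harmonics, so $S\ge\sum_{n\ge2}V_n>0$ whenever there is any anisotropy. The quantity $S$ therefore distinguishes this mechanism from the peripheral one.

## 4. Conclusions

For the late-time energy flow, the ridge and double hump of a peripheral tube follow from two facts: the disturbance covers at most half of the azimuthal circle, and it carries no net momentum. The argument is nonlinear and independent of the tube profile. Independent peripheral fluctuations give exactly the correlation of one effective tube, and their harmonics obey Eqs. (12)–(14).

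The confinement has been proved for an ideal conformal fluid, with shocks allowed for one tube and excluded for many. Results 2–4 use the dynamics only through Eq. (4). They therefore extend to any equation of state or causal viscous theory in which that property holds.

Three effects lie outside these results and must be assessed before Eq. (12) is compared with data. Thermal emission at finite freeze-out temperature spreads particles beyond the arc and may merge the humps. Interior fluctuations add a term that has not been bounded here. A tight centrality cut correlates the cells.
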